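\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pv}{\operatorname{pv}\!}
\newcommand{\fp}{\operatorname{fp}\!}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{nota}{Remark}[section]

\title[Thin viscous layers with corners]{On thin viscous layers with corners: critical well posedness and global solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Geometric Free Boundary Problem of Pernas-Casta\~no and Vel\'azquez, in which a closed curve moves by surface tension in a Stokes fluid and carries a thickness function. We prove that every curve which is locally a Lipschitz graph with constant less than $3/4$ generates a solution which is smooth for positive times and whose thickness stays bounded below. For $C^1$ curves the solution is unique. The condition is scale invariant, allows corners of up to $73$ degrees of turning, and gives a continuation criterion. We also prove global existence and convergence to a circle for short curves under an explicit, non-perturbative condition on their shape.
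\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a thin closed layer of viscous fluid surrounded by a second fluid in a planar container $D$. Pernas-Casta\~no and Vel\'azquez \cite{PV} described the layer, by matched asymptotics, through a curve $\Gamma$ with arc length parameter $\xi$ and a rescaled thickness $h$ satisfying
\begin{gather}
-\mu\Delta u+\nabla p=2\kappa n\,\delta_{\Gamma},\quad \nabla\cdot u=0\quad\text{in }D,\qquad u=U\quad\text{on }\partial D,\label{stokes}\\
\partial_t\Gamma=(u\cdot n)n+\psi_0\tau,\qquad 
\partial_th+(u\cdot\tau-\psi_0)\partial_\xi h=(n\cdot\nabla u\,n)h.\label{gfbp}
\end{gather}
Here $\tau,n,\kappa$ are the tangent, the normal and the curvature, and $\psi_0$ is chosen to preserve the parametrization. They called this the \emph{Geometric Free Boundary Problem}. They proved that it is locally well posed for $H^k$ curves, $k\geq3$, satisfying the arc-chord condition, and that $h$ stays positive.

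The curve moves by the two-phase Stokes flow with surface tension and equal viscosities. The well posedness results known to us for this flow are subcritical: see Pr\"uss and Simonett \cite{PS} for bounded domains and the stability of circles, and Matioc and Prokert \cite{MP} and B\"ohme and Matioc \cite{BM} for graphs in $H^s$, $s>3/2$. The scale invariant regularity is $C^1$ or Lipschitz. It has been reached for the related Peskin problem \cite{CS,CHN,CN,GH}, in which the tension increases with the stretching, and \cite{GH} treats sufficiently small corners. For that problem Tong and Wei \cite{TW} proved global existence for $C^{1,\alpha}$ data (in the little H\"older class) with $\Phi<\pi/4$, where
\begin{equation}\label{Phi}
\Phi(\Gamma)=\sup_{x\neq z\in\Gamma}\Big|\arg\frac{\tau(x)\tau(z)}{(z-x)^2}\Big|.
\end{equation}
They also showed that their extremum principles extend to general tension laws.

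We prove the following.
\begin{itemize}
\item[i.] A solution, smooth for $t>0$, exists for every Jordan curve which is locally a Lipschitz graph with constant $\ell<3/4$. This covers all $C^1$ curves, for which the solution is unique, and all curvilinear polygons with angles between $107^\circ$ and $253^\circ$, such as the regular pentagon. A solution can be continued as long as this condition holds at some fixed scale, away from $\partial D$ (Theorem \ref{local}).
\item[ii.] For all these data, $h\geq e^{-Ct}\inf h_0$ (Theorem \ref{thick}).
\item[iii.] If $U=0$, a $C^1$ curve with $\Phi<3\pi/10$ which is short enough, in terms of its distance to $\partial D$, evolves for all time and converges exponentially to a circle (Theorem \ref{global}). In the whole plane there is no restriction on the length.
\end{itemize}

The main new point is a minimum principle for the tangent angle. The kernel which governs this angle has no sign in our range of slopes. Because the tension is constant, we can add to it an exact derivative along the curve, and Lemma \ref{calib} gives one which makes it positive. We then use the method of moduli of continuity of Kiselev, Nazarov and Volberg \cite{KNV}, in the form in which Cameron \cite{Cam} used it to generate regularity in the Muskat problem. For (iii) we follow the strategy of \cite{TW}, and use the constancy of the tension to pass their threshold $\pi/4$.

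We do not decide whether every smooth curve evolves without singularities, and we do not prove uniqueness in the presence of corners. The constants $3/4$ and $3\pi/10$ are not claimed to be optimal, but the minimum principle is false for $\ell=1$ (Remark \ref{fail}).

Section \ref{S2} fixes the setting and computes the velocity on the curve. Section \ref{S3} contains the local theory and the bound for the thickness. Global solutions are studied in Section \ref{S4}.

\section{Setting of the problem and preliminary identities}\label{S2}

We identify $\R^2$ with $\mathbb C$, and $n=i\tau$, $\partial_s\tau=\kappa n$. The domain $D$ is bounded, connected and $C^2$. The datum $U\in C([0,\infty);H^{1/2}(\partial D))$ has zero flux, and $\|U\|:=\sup_t\|U(t)\|_{H^{1/2}}<\infty$. Rescaling time, we assume $2/\mu=4\pi$. With $G(x)=-\log|x|\,I+x\otimes x/|x|^2$, the solution of \eqref{stokes} is
\begin{equation}\label{split}
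u=v+w,\qquad v(x)=\int_\Gamma G(x-z)\partial_s\tau\,ds,\qquad w(x)=w_U(x,t)+\int_\Gamma W(x,z)\partial_s\tau\,ds .
\end{equation}
Here $w_U$ and $W(\cdot,z)$ solve the homogeneous Stokes system with boundary values $U$ and $-G(\cdot-z)$. The $H^1$ estimate and interior regularity for this system \cite[Theorems IV.1.1, IV.4.1]{Ga} show that $W$ is smooth on $D\times D$ and that $w_U$ is smooth in $x$, continuously in $t$. Integrating by parts, we see that on compact subsets of $D$ all derivatives of $w$ are bounded in terms of $\|U\|$, the length $L$ of $\Gamma$ and $\dist(\Gamma,\partial D)$.

A \emph{regular solution} on a time interval $I$ is a family of Jordan curves $\Gamma(t)\subset D$ parametrized by embeddings $X(\cdot,t)$ of $\T=\R/2\pi\mathbb Z$, such that $X\in C^1(I;C^k(\T))$ for every $k$ and $\partial_tX=u(X)$. Up to reparametrization this is the first equation in \eqref{gfbp}. Since $n\cdot\nabla u\,n=-\tau\cdot\partial_su$, the second one becomes
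\begin{equation}\label{mass}
\partial_t\big(h(X,t)\,|\partial_\sigma X|\big)=0 .
\end{equation}

For $x\ne z$ on $\Gamma$ we define real quantities $\theta,\rho,\phi,\beta,\gamma,k$, depending on $(x,z)$, by
\[
\tau(z)=\tau(x)e^{i\theta},\quad z-x=\tau(x)\rho e^{i\phi},\quad \beta=\theta-\phi,\quad\gamma=\theta-2\phi,\quad k=\frac{2\sin\phi}{\rho}.
\]
Let $s$ be the signed arc length from $x$ to $z$. All our formulas are invariant under $(\rho,\phi)\to(-\rho,\phi+\pi)$. Near $x$ we give $\rho$ the sign of $s$ and take $\theta,\phi$ continuous and zero at $s=0$. The angle $\gamma$ is the one in \eqref{Phi}, and $k$ extends smoothly to the diagonal with $k(x,x)=\kappa(x)$. Writing $\partial_x$ for the arc length derivative in $x$ with $z$ fixed, we have
\begin{equation}\label{rules}
\partial_s\rho=\cos\beta,\quad \partial_s\phi=\frac{\sin\beta}\rho,\qquad
\partial_x\rho=-\cos\phi,\quad\partial_x\phi=\frac{\sin\phi}{\rho}-\kappa(x),\quad \partial_x\theta=-\kappa(x).
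\end{equation}
In particular, for continuous piecewise smooth $g$,
\begin{equation}\label{null}
\partial_s\frac{g(\phi)}{\rho}=\frac{g'(\phi)\sin\beta-g(\phi)\cos\beta}{\rho^2}\quad\text{a.e.}
\end{equation}

The next identities are the constant tension case of formulas in \cite{TW}.

\begin{lem}\label{ident}
Let $\Gamma$ be a smooth Jordan curve and write $\bar\tau\,\partial_xv=\lambda+i\omega$, so that $\lambda$ and $\omega$ are the rates of stretching and rotation produced by $v$. For $x\in\Gamma$,
\begin{gather}
v(x)=\tau(x)\pv\int_\Gamma\frac{e^{i\phi}\cos2\beta}{\rho}ds=\frac12\pv\int_\Gamma\Big(\frac{\tau(z)^2}{z-x}+\frac{\bar\tau(z)^2(z-x)}{(\bar z-\bar x)^2}\Big)ds,\label{vel}\\
\lambda=\int_\Gamma\frac{\cos2\gamma-\cos\gamma}{\rho^2}ds,\qquad
\omega=\pv\int_\Gamma\frac{\sin2\beta-\sin2\gamma}{\rho^2}ds,\qquad \int_\Gamma\frac{\sin\gamma}{\rho^2}ds=0,\label{rates}\\
\partial_x\omega-\kappa\lambda=3\pv\int_\Gamma\frac{(k-\kappa(x))\cos2\gamma}{\rho^2}ds.\label{curv}
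\end{gather}
\end{lem}

\begin{proof}
An integration by parts in \eqref{split} gives \eqref{vel}. For a kernel of the form $(\text{smooth})/s^j$, let $\fp\int$ be the constant term in the expansion of $\int_{|s|>\epsilon}$ as $\epsilon\to0$. It commutes with $\partial_x$ and vanishes on $s$-derivatives, because in both cases the boundary terms are odd in $\epsilon$. Hence $\fp\int e^{i\gamma}\rho^{-2}ds=\tau(x)\fp\int(z-x)^{-2}dz=0$. By \eqref{rules},
\[
\lambda+i\omega=\fp\int\frac{2e^{i\phi}\sin2\beta\sin\phi+e^{2i\phi}\cos2\beta}{\rho^2}ds=\fp\int\frac{\cos2\gamma+i(\sin2\beta-\sin2\gamma)}{\rho^2}ds,
\]
which gives \eqref{rates}. Finally \eqref{rules} yields $\partial_x[\rho^{-2}(\sin2\beta-\sin2\gamma)]=\rho^{-2}(3k-2\kappa(x))\cos2\gamma$, and \eqref{curv} follows.
\end{proof}

\section{Well posedness for Lipschitz curves}\label{S3}

We write $\Gamma\in\mathcal L(\ell,r)$ if $\Gamma$ is a Jordan curve and each $x\in\Gamma$ is the origin of orthonormal coordinates in which $(-r,r)^2\subset D$ and $\Gamma\cap(-r,r)^2$ is the graph of an $\ell$-Lipschitz function on $(-r,r)$. A $C^1$ Jordan curve in $D$ belongs to $\mathcal L(\ell,r)$ for any given $\ell>0$ and some $r$. Convergence in $C^1$ of curves means $C^1$ convergence of their representations as normal graphs over a fixed smooth curve.

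\begin{thm}\label{local}
There is a universal $\alpha\in(0,1)$ with the following property. Let $\ell<3/4$ and let $\Gamma_0\in\mathcal L(\ell,r)$ be parametrized by arc length. There exist $T,C_*>0$, depending only on $\ell,r,D,\|U\|$, and a regular solution on $(0,T]$ such that:
\begin{itemize}
\item[i.] The particle trajectories extend to $t=0$. They define homeomorphic parametrizations $X(\cdot,t)$ of $\Gamma(t)$ with
\[
|X(\sigma,t)-\Gamma_0(\sigma)|\leq C_*t\log(1/t),\qquad|\partial_\sigma X|\leq e^{C_*t}.
\]
\item[ii.] The arc-chord constant of $\Gamma(t)$ is at most $C_*$, and $|\tau(x)-\tau(y)|\leq2(|x-y|/t)^\alpha$ for $x,y\in\Gamma(t)$.
\item[iii.] If $\Gamma_0$ is $C^1$, then $\Gamma(t)\to\Gamma_0$ in $C^1$ as $t\to0$, and no other regular solution has this property.
\end{itemize}
Moreover, suppose that a regular solution cannot be continued past $T^*<\infty$. Then for every $\ell<3/4$ and $r>0$ we have $\Gamma(t)\notin\mathcal L(\ell,r)$ for all $t$ close to $T^*$.
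\end{thm}

We first construct solutions for smooth data and prove uniqueness. We then derive estimates that depend only on $\ell$ and $r$.

\subsection{Smooth data and uniqueness}
In this subsection the constants may depend on the curves involved. Every $C^1$ Jordan curve is a normal graph $Z=\Sigma+f\nu$ in a tubular neighbourhood of a smooth curve $\Sigma:\T\to D$, with tangent $\mathbf t$ and normal $\nu$. Then $Z'=J\mathbf t+f'\nu$, where $J=J(\sigma,f)>0$ is smooth. With $V(t,Z)=u\circ Z$, the equation of motion is
\begin{equation}\label{graph}
\partial_tf=\mathcal N(t,f):=V(t,Z)\cdot\big(\nu-J^{-1}f'\mathbf t\big).
\end{equation}
Let $H$ be the Hilbert transform on $\T$ and $\Lambda=H\partial_\sigma=|\partial_\sigma|$. Define $\mathcal R=\mathcal R(t,f)$ by
\[
D_f\mathcal N(t,f)g=-a\Lambda g+bg'+\mathcal Rg,\qquad a=\pi/|Z'|,\quad b=-J^{-1}V\cdot\mathbf t .
\]
Fix $0<\delta<\alpha<1$ and let $E_0,E_1$ be the closures of $C^\infty(\T)$ in $C^{\delta}$ and $C^{1,\delta}$. We say that $\mathcal R:E_1\to E_0$ is of \emph{lower order} if $\|\mathcal Rg\|_{E_0}\leq\epsilon\|g\|_{E_1}+C_\epsilon\|g\|_{E_0}$ for every $\epsilon>0$, and similarly for $\mathcal R:H^1\to L^2$. This property is preserved by limits in operator norm. The norm of $BMO$ includes the $L^2$ norm.

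\begin{lem}\label{lin}
\emph{(a)} $\mathcal N(t,\cdot)$ is smooth from its open domain in $E_1$ to $E_0$, with derivatives jointly continuous in $(t,f)$, and $\mathcal R:E_1\to E_0$ is of lower order.

\emph{(b)} The maps $(t,f)\mapsto b\in BMO$ and $(t,f)\mapsto\mathcal R\in\mathcal B(H^1,L^2)$ extend continuously from smooth $f$ to $f\in C^1$, and $\mathcal R:H^1\to L^2$ is of lower order.
\end{lem}

\begin{proof}
The term $w$ is given by a smooth kernel acting on $Z,Z'$ and has all the required properties, so we consider $v$.

(a) Put $y=\sigma'-\sigma\in[-\pi,\pi]$. Let $\mathcal A$ be the Banach algebra of $F\in C^\delta(\T^2)$ such that $|\partial_\sigma F(\sigma,\sigma')|\leq C|y|^{\delta-1}$. Its nowhere vanishing elements are invertible. The operator $\mathcal TF=\pv\int F(\sigma,\sigma')(e^{iy}-1)^{-1}d\sigma'$ is bounded from $\mathcal A$ to $C^\delta$. Indeed, for $F(\sigma',\sigma')$ this is the boundedness of $H$ on $C^\delta$. The remaining integrand is $O(|y|^{\delta-1})$ and its $\sigma$-derivative is $O(|y|^{\delta-2})$. By \eqref{vel},
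\[
2v\circ Z=\mathcal T\big(m/Q+e^{2iy}\bar mQ/\bar Q^2\big),\qquad m=\frac{Z'(\sigma')^2}{|Z'(\sigma')|},\quad Q=\frac{Z(\sigma')-Z(\sigma)}{e^{iy}-1}.
\]
The map $Z\mapsto Q$ is linear and bounded from $C^{1,\delta}$ to $\mathcal A$. Hence $Z\mapsto v\circ Z\in C^\delta$ is smooth on $C^{1,\delta}$ embeddings. It preserves $C^\infty$, so it maps $E_1$ to $E_0$.

For smooth $Z$ we differentiate \eqref{split} in a direction $Y$. The variation of $G$ gives an operator of order zero. The variation of $\tau$ is $n(n\cdot Y')/|Z'|$. Moreover $G(Z(\sigma)-Z(\sigma'))+\log|e^{iy}-1|\,I$ is smooth, and convolution with $-\log|e^{iy}-1|$ is $\pi\Lambda^{-1}$ on functions of mean zero. Thus $D_ZV\,Y=-\pi|Z'|^{-1}n\,\Lambda(n\cdot Y)$ up to an operator of order zero. It follows that $\mathcal R$ is bounded on $E_0$ and on $L^2$ for smooth $f$, and (a) follows by density.

(b) Let $\langle a\rangle$ be the mean of a function $a$ between $\sigma$ and $\sigma'$. We use the following estimate on $\R$, valid for any $1\leq j\leq d+1$ (\cite[Theorem 1.1]{Mu}; the case $j=d+1$ is due to \cite{CMM}):
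\[
\Big\|\pv\int\langle a_1\rangle\cdots\langle a_d\rangle\frac{a_{d+1}(\sigma')}{\sigma'-\sigma}d\sigma'\Big\|_{L^2}\leq C(1+d)^C\|a_j\|_{L^2}\prod_{i\neq j}\|a_i\|_{L^\infty}.
\]
By Calder\'on--Zygmund theory there is a polynomial bound in $BMO$ when all $a_i$ are bounded and supported in a fixed interval.

Given a $C^1$ embedding, cover $\T$ by open intervals $I$ such that $|Z'-p_I|\leq|p_I|/2$ on $3I$, for constants $p_I\ne0$ and all $Z$ in a $C^1$ ball around it. For $\sigma\in I$ insert in \eqref{vel} a cutoff $\chi(\sigma')$ equal to $1$ on $2I$ and supported in $3I$. The part with $1-\chi$ is not singular. In the other part write $Z(\sigma')-Z(\sigma)=(\sigma'-\sigma)(p_I+\langle a\rangle)$ with $a=(Z'-p_I)1_{3I}$, and expand in powers of $\langle a\rangle$ and $\langle\bar a\rangle$. We obtain a series of the above operators, with $a_{d+1}=\chi m$ or $\chi\bar m$. It converges geometrically, also after differentiation in $Z$. Hence on that ball
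\[
\|D_ZV\,Y\|_{BMO}\leq C\|Y\|_{C^1},\qquad\|D_Z^2V(Y,Y_1)\|_{L^2}\leq C\|Y\|_{C^1}\|Y_1\|_{H^1}.
\]
So $V\in BMO$ and $D_ZV\in\mathcal B(H^1,L^2)$ extend continuously to $C^1$ embeddings. Since $C^1$ functions are multipliers of $BMO$ and
\[
\mathcal Rg=D_ZV(g\nu)\cdot(\nu-J^{-1}f'\mathbf t)+a\Lambda g+(V\cdot\mathbf t)f'J^{-2}(\partial_fJ)g,
\]
the same holds for $b$ and $\mathcal R$. The last claim again follows by density.
\end{proof}

\begin{prop}\label{smooth}
Consider a family of smooth embeddings $Z$, bounded in $C^{1,\alpha}$, with $|Z(\sigma)-Z(\sigma')|/|\sigma-\sigma'|$ and $\dist(Z,\partial D)$ uniformly bounded below, and a bounded set of initial times $t_1$. There is $T_1>0$ such that each of these curves generates a regular solution on $[t_1,t_1+T_1]$. For fixed $t\in(0,T_1]$ the curves $\Gamma(t_1+t)$ are uniformly bounded in every $C^k$.
\end{prop}

\begin{proof}
By compactness and interpolation, it suffices to treat \eqref{graph} for data $(t_1,f_1)$ near a given $(t_0,f_0)\in[0,\infty)\times E_1$. Let $A=D_f\mathcal N(t_0,f_0)$ and $\mathbb E=C([0,T_1];E_1)\cap C^1([0,T_1];E_0)$. The map $g\mapsto(\partial_tg-Ag,g(0))$ is an isomorphism from $\mathbb E$ onto $C([0,T_1];E_0)\times E_1$, with inverse bounded uniformly for $T_1\leq1$. This is the usual Schauder theory (cf. \cite{DG}). For constant $a,b$ and $\mathcal R=0$ the semigroup is a translate of the Poisson semigroup, which damps the $j$-th Littlewood--Paley block in $L^\infty$ by $Ce^{-c2^jt}$. The general case follows by freezing coefficients and the method of continuity, since $\mathcal R$ and the commutators of $\Lambda$ with cutoffs are of lower order.

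We solve $\partial_tg-Ag=\mathcal N(t_1+t,f_0+g)-Ag$, $g(0)=f_1-f_0$, by contraction in a small ball of $C([0,T_1];E_1)$. The right side has a small Lipschitz constant there. The solution with right side $\mathcal N(t_0,f_0)$ and zero datum is small when $T_1$ is small. So the contraction applies for all nearby data, and its fixed point depends smoothly on parameters.

For regularity we use Angenent's parameter trick \cite{An}. The function $f(\sigma+yt,t_1+t)$ solves \eqref{graph} with $\Sigma$ replaced by $\Sigma(\cdot+yt)$ and with the extra term $yf'$. This equation depends smoothly on $y$. Differentiating at $y=0$ gives $t^k\partial_\sigma^kf\in\mathbb E$, with locally uniform bounds. For smooth $f_1$ the same argument with $f(\sigma+y,t_1+t)$ gives $\partial^k_\sigma f\in\mathbb E$. Solving an ordinary differential equation for the tangential motion yields $X$.
\end{proof}

\begin{prop}\label{unique}
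Two regular solutions on $(0,T]$ which converge in $C^1$ to the same $C^1$ Jordan curve in $D$ as $t\to0$ coincide.
\end{prop}

\begin{proof}
It suffices to prove this for short times, since the argument can be restarted. Let $f_1,f_2$ be the graph functions and $g=f_1-f_2$, so that $\partial_tg=\int_0^1D_f\mathcal N(t,f_2+yg)g\,dy$. Given $\epsilon>0$, Lemma \ref{lin}(b) shows that for small $t$
\[
\partial_tg=-a_0\Lambda g+(b_0+b_1(t))g'+\mathcal R_0g+\mathcal E(t)g,\qquad\|b_1\|_{BMO}+\|\mathcal E\|_{H^1\to L^2}\leq\epsilon .
\]
Here $a_0\geq c>0$ and $\mathcal R_0$ correspond to the initial curve, and $b_0$ is smooth and independent of $t$. We multiply by $\Lambda g+g$ and use $2\int bg'\Lambda g=\int g'[b,H]g'$. The operator $[b_0,H]$ has a smooth kernel, and $\|[b_1,H]\|_{L^2\to L^2}\leq C\|b_1\|_{BMO}$ by \cite{CRW}. The terms tested against $g$ are at most $C_\epsilon\|g\|_{H^1}\|g\|_{L^4}$. Therefore
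\[
\frac{d}{dt}\|g\|^2_{H^{1/2}}\leq-(c-C\epsilon)\|g'\|_{L^2}^2+C_\epsilon\|g\|^2_{H^{1/2}},
\]
and Gr\"onwall's lemma gives $g=0$.
\end{proof}

\subsection{A minimum principle for the tangent angle}
From now on $c,C$ are positive universal constants. Put $\Theta=2\arctan\frac34\approx73.74^\circ$, so that $\cos\Theta=\frac7{25}$ and $\cos\frac\Theta2=\frac45$. We call the arc $\{|s|\leq R\}$ around $x$ \emph{flat} if $\theta$ oscillates on it by at most $\Theta$. Since $\rho e^{i\phi}=\int_0^se^{i\theta}$, on a flat arc $\frac45\leq\rho/s\leq1$, and $\phi(s)$ lies between the extreme values of $\theta$ between $0$ and $s$.

The numerator of $\omega$ in \eqref{rates} equals $2\sin\phi\cos(2\theta-3\phi)$, which changes sign on $[0,\Theta]^2$. We correct it by \eqref{null}, setting
\[
g(\phi)=\begin{cases}\sin\phi\cos2\phi,&\phi\leq\pi/4,\\-2\sin(\phi-\pi/4),&\phi>\pi/4,\end{cases}
\qquad P(\theta,\phi)=2\sin\phi\cos(2\theta-3\phi)+g'(\phi)\sin\beta-g(\phi)\cos\beta .
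\]
The function $g$ is continuous, and $g(\phi)/\rho$ is continuous at $s=0$. Thus on a flat arc
\begin{equation}\label{omegaP}
\pv\int_{|s|<R}\frac{\sin2\beta-\sin2\gamma}{\rho^2}ds=\pv\int_{|s|<R}\frac P{\rho^2}ds+O(1/R),\qquad|P|\leq C(|\theta|+|\phi|).
\end{equation}

\begin{lem}\label{calib}
There is $\eta_0>0$ such that the following holds for $\theta,\phi\in[-2\eta_0,\Theta]$. If $\phi\leq\pi/4$, then $P=K\theta$, where $K(\theta,\phi)$ is smooth, $K\geq c$ and $K(0,0)=1$. If $\phi>\pi/4$, then $P\geq c$.
\end{lem}

\begin{proof}
By continuity it suffices to prove strict positivity of $K$ on $[0,\Theta]\times[0,\pi/4]$, and of the second expression for $P$ on $[0,\Theta]\times[\pi/4,\Theta]$.

For $\phi\leq\pi/4$, expanding gives
\begin{equation}\label{P0}
P=\cos4\phi\sin\theta+2\sin\phi\sin3\phi\sin2\theta-2\sin\phi\cos3\phi\,(\cos\theta-\cos2\theta).
\end{equation}
Put $p=\tan\phi\in[0,1]$, $y=\cos\theta\in[0.28,1]$ and $m=(1+2y)\tan\frac\theta2$. Then $P=S\sin\theta\cos^4\phi$ with
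\[
S=1-6p^2+p^4+4yp^2(3-p^2)-2mp(1-3p^2),
\]
and we must show $S>0$. We have $m^2=(1+3y-4y^3)/(1+y)$, and $4y^3+0.22+0.22\geq1.7y$ by the inequality of means. This gives $m\leq1.2$. So for $3p^2\leq1$,
\[
S\geq1-2.4p-2.68p^2+7.2p^3=0.9(1-2p)^2(1+2p)+(0.1-0.6p+0.92p^2)>0,
\]
because the last quadratic has negative discriminant. For $3p^2\geq1$ we use $m=(1-y)(1+2y)/\sin\theta\geq\frac{13}8(1-y)$. The resulting lower bound for $S$ is affine in $y$. At $y=1$ it equals $1+6p^2-3p^4>0$. At $y=0.28$ it is at least $1-2.34p-2.76p^2+7.02p^3$, which increases for $p\geq\frac12$ and equals $0.0175$ at $p=\frac12$.

For $\phi\geq\pi/4$ put $\psi=2\phi-\theta-\pi/4\in(-\pi/6,\pi)$. Then
\[
\tfrac12P=\sin\phi\sin(\phi-2\psi)+\sin\psi=\sin^2(\phi-\psi)+\sin\psi\,(1-\sin\psi).
\]
If $\psi\geq0$, the last two terms are nonnegative, and they cannot both vanish since $0<\phi<\pi/2$. If $\psi<0$, both $\phi$ and $\phi-2\psi$ lie in $[\pi/4,3\pi/4]$, so $\frac12P\geq\frac12+\sin\psi>0$.
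\end{proof}

The next lemma is the form of the minimum principle that we need. Its second estimate says that the velocity, which is unbounded on Lipschitz curves, is controlled by the dissipation.

\begin{lem}\label{touch}
Let $\{|s|\leq R\}$ be a flat arc of a smooth curve. Suppose that on it
\[
\theta\geq l:=q\cdot(z-x)-\eta|z-x|^2/R^2,\qquad\text{where } 0\leq\eta\leq\eta_0,\ |q|\leq\eta/R,
\]
and let $\mathcal D=\int_{|s|<R}(\theta-l)s^{-2}ds$. Then
\[
\pv\int_{|s|<R}\frac P{\rho^2}ds\geq c\mathcal D-\frac{C\eta}R,\qquad\Big|\pv\int_{|s|<R}\frac{e^{i\phi}\cos2\beta}{\rho}ds\Big|\leq C(R\mathcal D+\eta),
\]
provided the universal constant $\eta_0$ is small enough.
\end{lem}

\begin{proof}
We have $|l|\leq2\eta|s|/R$, so $\theta,\phi\in[-2\eta_0,\Theta]$. Let $m(s)=|\theta(s)|+s^{-1}\int_0^s|\theta|$. Then $|\phi|+|s/\rho-1|\leq Cm$, and by Fubini's theorem
\begin{equation}\label{hardy}
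\int_{|s|<R}\frac m{|s|}ds\leq2\int_{|s|<R}\frac{|\theta|}{|s|}ds\leq2R\mathcal D+8\eta.
\end{equation}
The second integrand in the statement is $1/s+O(m/|s|)$, which proves the second estimate.

Next we claim that $P\geq c(\theta-l)+l-C|l|m$. For $\phi\leq\pi/4$ this follows from $P=K(\theta-l)+l+(K-1)l$. For $\phi>\pi/4$ it holds because $P$ and $m$ are bounded below. Moreover
\[
\frac l{\rho^2}=\frac{q\cdot\tau(x)}s-\frac\eta{R^2}+O\Big(\frac{\eta m}{R|s|}\Big).
\]
By \eqref{hardy}, the first integral is therefore at least $(c-C\eta)\mathcal D-C\eta/R$.
\end{proof}

A reflection changes the signs of $\theta,\phi,\omega$ and preserves $\lambda$. So there is a symmetric statement when $-\theta\geq l$.

\begin{nota}\label{fail}
The minimum principle fails for Lipschitz constant $1$. Consider the staircase which follows the real axis from $-\infty$ to $1$, has further vertices $1+i$, $2+i$, $2+2i$, and then continues horizontally. Its tangent angle is minimal at $x=0$. By \eqref{P0}, $P=0$ on the horizontal pieces. On the vertical pieces $P=F'(\phi)$ with $F=\sin\phi\cos2\phi\,(\cos\phi-\sin\phi)$, and $\rho^{-2}ds=d\phi/\Re z$. Hence $\omega(0)=-\frac12F(\arctan\frac12)=-\frac3{50}<0$. The sign persists if the corners are slightly rounded and the curve is closed far away.
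\end{nota}

Another choice of exact derivative bounds the stretching from above.

\begin{lem}\label{stretch}
On a flat arc of a smooth curve, $\int_{|s|<R}(\cos2\gamma-\cos\gamma)\rho^{-2}ds\leq C/R$.
\end{lem}

\begin{proof}
After a reflection, $\theta,\phi\in[-\Theta_1,\Theta_2]$ with $0\leq\Theta_1\leq\Theta_2$ and $\Theta_1+\Theta_2=\Theta<75^\circ$. Put $\psi=-\gamma=2\phi-\theta$ and $\phi_1=60^\circ-\Theta_1/2$. We apply \eqref{null} to the function $2\sin((\phi-\phi_1)_+)$. The boundary terms are $O(1/R)$, so it suffices to show that
\[
\cos2\psi-\cos\psi\leq2\sin(\psi-\phi_1)\,1_{\{\phi>\phi_1\}}.
\]
If $\phi\leq\phi_1$, then $|\psi|\leq120^\circ$ and the left side is nonpositive. If $\phi>\phi_1$, then $\phi_1<\Theta_2$ forces $45^\circ<\phi_1\leq60^\circ$, and $45^\circ<2\phi_1-\Theta_2\leq\psi<150^\circ$. For $\psi$ in $[45^\circ,60^\circ]$, $[60^\circ,120^\circ]$ and $[120^\circ,150^\circ]$, the left side is at most $-0.7$, $0$ and $1.4$ respectively. The right side is at least $-0.52$, $0$ and $\sqrt3$.
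\end{proof}

\subsection{Estimates for the curve $\Gamma$}
Let $\Gamma_0\in\mathcal L(\ell,r)$ have length $L_0$, and put $a=\arctan\ell$, $\varepsilon=\frac14(\Theta/2-a)>0$. We denote by $C_*$ constants depending only on $\ell,r,D,\|U\|$. The numbers $r_1,R_0,T$ below have the same dependence. A covering argument gives $L_0\leq C_*$.

Take a maximal $r/4$-separated set $\{x_j\}\subset\Gamma_0$. Let $e_j$ be the first coordinate vector at $x_j$, oriented along $\Gamma_0$, and let $\chi_j\geq0$ be a standard cutoff equal to $1$ on $B(x_j,r/2)$ and supported in $B(x_j,r)$. Almost everywhere on $\Gamma_0$ we have $\tau\cdot\sum\chi_je_j\geq\cos a\sum\chi_j$. Normalizing $\sum\chi_je_j$, we get a unit field $e$ near $\Gamma_0$ which makes an angle at most $a$ with $\tau$. We fix $r_1\leq r/4$ such that on each ball $B(\Gamma_0(\sigma),2r_1)$ the field $e$ is defined, has $C^2$ norm at most $C_*$, and turns by less than $\varepsilon$. For a nearby curve, let $\vartheta$ be the angle from $e$ to $\tau$.

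\begin{prop}\label{apriori}
There is $T\in(0,\frac12)$ with the following property. Let $X$ be a regular solution starting at $t=0$, parametrized on $\R/L_0\mathbb Z$, with $|X(\cdot,0)-\Gamma_0|\leq r_1/10$ and $|\vartheta(\cdot,0)|\leq a+\varepsilon$. Then it exists on $[0,T]$, its length and arc-chord constant are at most $C_*$, and
\begin{gather}
\max|\vartheta(\cdot,t)|\leq\max|\vartheta(\cdot,0)|+C_*t,\label{one}\\
|\tau(x)-\tau(y)|\leq2(|x-y|/t)^\alpha,\label{two}\\
|u|\leq C_*\log(1/t),\qquad\tau\cdot\partial_xu\leq C_*\qquad\text{on }\Gamma(t).\label{three}
\end{gather}
\end{prop}

\begin{proof}
We work on the largest subinterval of $[0,T]$, starting at $0$, on which the solution exists and
\begin{equation}\label{boot}
|X-\Gamma_0|\leq r_1/5,\qquad|\vartheta|\leq a+2\varepsilon.
\end{equation}

\emph{Step 1: Geometry.} For $|\sigma'-\sigma|\leq r_1$, the tangent at $X(\sigma')$ makes an angle less than $\Theta/2$ with $e(\Gamma_0(\sigma))$. For $|\sigma'-\sigma|\geq r_1$ we have $|\Gamma_0(\sigma')-\Gamma_0(\sigma)|\geq\frac45r_1$, so $|X(\sigma')-X(\sigma)|\geq R_0:=\frac25r_1$. Hence around every $x\in\Gamma(t)$ the arc $\{|s|\leq R_0\}$ is flat, and the rest of the curve is at distance at least $\frac45R_0$ from $x$. The length and the arc-chord constant are at most $C_*$, and $|w|+|\nabla w|\leq C_*$ near the curve. By \eqref{omegaP}, along a particle,
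\begin{equation}\label{dtheta}
\frac d{dt}\arg\tau=\pv\int_{|s|<R_0}\frac P{\rho^2}ds+O(C_*).
\end{equation}
Lemma \ref{stretch} gives the second bound in \eqref{three}.

\emph{Step 2: Proof of \eqref{one}.} Let $\vartheta$ attain its minimum at $x$, and put $q=\nabla\arg e(x)$. Then $\theta\geq q\cdot(z-x)-C_*|z-x|^2$ for $|s|\leq R_0$. So Lemma \ref{touch} applies with $\eta=C_*R$ if $R$ is small. The contributions of $\{|s|>R\}$ are bounded in terms of $R$ and $C_*$. Thus
\[
\frac{d\vartheta}{dt}=\frac d{dt}\arg\tau-q\cdot u\geq(c-C_*R)\mathcal D-C_*(R).
\]
We fix $R$ so that $C_*R\leq c$. Maxima are treated by reflection, and \eqref{one} follows.

\emph{Step 3: Proof of \eqref{two}.} We show that $|\theta(x,y)|<2(|x-y|/t)^\alpha$ for distinct points at arc distance at most $R_0$. For the other pairs \eqref{two} is trivial if $T\leq\frac45R_0$. Since the solution is smooth, the strict inequality holds for small $t$ and near the diagonal. If it fails, there are a first time $t$ and points $x\neq y$ with
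\[
\theta(x,y)=M:=2(\xi/t)^\alpha,\qquad\xi=|x-y|.
\]
As $M\leq\Theta<2$, we have $\xi<t$. Following the two particles, we get
\begin{equation}\label{cross}
0\leq\frac d{dt}\big[\theta(x,y)-2(\xi/t)^\alpha\big]\leq\frac d{dt}\theta(x,y)+\frac{\alpha M}\xi\big(1+|u(x)-u(y)|\big).
\end{equation}

Let $R=N\xi$. We shall choose first $N\geq3$ large, then $\alpha\leq\frac12$ small, both universal, and finally $T$ small. In particular $R\leq R_0/2$. The modulus is a concave function of the squared distance. So for $z$ within arc distance $R$ of $x$,
\[
\theta(x,z)=M-\theta(z,y)\geq M-2\Big(\frac{|z-y|}t\Big)^\alpha\geq-\frac{\alpha M}{\xi^2}\Big((x-y)\cdot(z-x)+\frac12|z-x|^2\Big).
\]
Hence Lemma \ref{touch} applies at $x$ with $\eta=\alpha N^2M$, and its reflected version applies at $y$. Let $l_x,l_y$ be the comparison functions and $\mathcal D$ the sum of the two dissipations. On the arc between $x$ and $y$, whose length is at most $\frac54\xi$,
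\[
(\theta(x,z)-l_x)+(-\theta(y,z)-l_y)\geq M-4\eta\geq M/2 .
\]
Therefore
\begin{equation}\label{lower}
\mathcal D\geq\frac{2M}{5\xi}.
\end{equation}

For $R<|s|<R_0$ we have $|P|\leq CM(|s|/\xi)^\alpha$, around $x$ and around $y$. Lemma \ref{touch} and \eqref{dtheta} then give
\[
\frac d{dt}\theta(x,y)\leq-c\mathcal D+C\big(\alpha N+N^{-1/2}\big)\frac M\xi+C_*.
\]
To estimate $u(x)-u(y)$ we use Lemma \ref{touch} on the arc $\{|s|<R\}$ of each point. These two arcs differ by a set of length $O(\xi)$, on which the kernels in \eqref{vel} are $O(1/R)$. Outside both arcs the two kernels differ by $O(\xi/|z-x|^2)$. Thus
\[
|u(x)-u(y)|\leq C(N\xi\mathcal D+1)+C_*\xi .
\]
Inserting both estimates in \eqref{cross},
\[
0\leq-(c-C\alpha N)\mathcal D+C\big(\alpha N+N^{-1/2}\big)\frac M\xi+C_*.
\]
By \eqref{lower} we can choose $N$ and then $\alpha$ so that the right side is at most $-cM/\xi+C_*$. Since $M/\xi\geq2/t$, this is a contradiction for $T$ small.

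\emph{Step 4: Conclusion.} By Step 3, for $|s|\leq R_0$ the first integrand in \eqref{vel} is $1/s+O(|s|^{-1}\min\{1,|s/t|^\alpha\})$. This gives the first bound in \eqref{three}. Together with \eqref{one}, it shows that the inequalities \eqref{boot} remain strict if $T$ is small. By Step 1 and \eqref{two}, Propositions \ref{smooth} and \ref{unique} continue the solution up to time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Existence.} Let $X^j_0$ be mollifications of the arc length parametrization of $\Gamma_0$. Then $X_0^j\to\Gamma_0$ uniformly, $|\partial_\sigma X^j_0|\leq1$ and $\partial_\sigma X_0^j\cdot e(X_0^j)\geq\cos a-o(1)$. So $|\vartheta|\leq a+o(1)$, and the argument of Step 1 shows that $X_0^j$ is an embedding for large $j$. The corresponding solutions $X^j$ exist on $[0,T]$ and satisfy \eqref{one}--\eqref{three}. In particular $|\partial_\sigma X^j|\leq e^{C_*t}$ and $|\partial_tX^j|\leq C_*\log(1/t)$, so a subsequence converges uniformly to some $X$.

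On each $[t_0,T]$ with $t_0>0$, the curves are bounded in every $C^k$ by Proposition \ref{smooth}, and so are the velocities along them. If we relabel the particles by a constant speed parametrization at time $T$, a further subsequence therefore converges to a regular solution on $(0,T]$. Its trajectories are the paths $X(\sigma,\cdot)$, and the estimates in (i) and (ii) pass to the limit. Two trajectories which meet at a positive time coincide on $(0,T]$, hence at $t=0$. So $X(\cdot,t)$ is injective.

\emph{Uniqueness.} If $\Gamma_0$ is $C^1$, Proposition \ref{apriori} applies to the same sequence with $\ell$ arbitrarily small, on a time interval depending on $\ell$. Then \eqref{one} shows that $\tau(X(\cdot,t))\to\Gamma_0'$ uniformly as $t\to0$. Hence $\Gamma(t)\to\Gamma_0$ in $C^1$, and Proposition \ref{unique} gives (iii).

\emph{Continuation.} Suppose $\Gamma(t_j)\in\mathcal L(\ell,r)$ with $t_j\uparrow T^*$. The solution starting from $\Gamma(t_j)$ exists for a time $T$ independent of $j$. By (iii) it extends the given solution past $T^*$.
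\end{proof}

\subsection{Positivity of the thickness}

\begin{thm}\label{thick}
In the setting of Theorem \ref{local}, let $h_0\in L^1(\Gamma_0)$ be nonnegative. Then $|\partial_\sigma X|>0$ a.e., and
\[
h(X(\sigma,t),t)=h_0(\sigma)/|\partial_\sigma X(\sigma,t)|
\]
is the unique solution of \eqref{mass} with $h(X(\cdot,t),t)\to h_0$ in measure as $t\to0$. It satisfies $\int_{\Gamma(t)}h\,ds=\int_{\Gamma_0}h_0\,ds$ and $h\geq e^{-C_*t}\inf h_0$ a.e.
\end{thm}

\begin{proof}
Lower semicontinuity of length gives $\liminf_{t\to0}\int|\partial_\sigma X|\,d\sigma\geq L_0$. Since $|\partial_\sigma X|\leq e^{C_*t}$, it follows that $|\partial_\sigma X|\to1$ in $L^1$. The flow between two positive times is a diffeomorphism, so the set $\{\partial_\sigma X=0\}$ does not depend on $t>0$. It is therefore null. The rest follows from \eqref{mass} and a change of variables.
\end{proof}

\section{Global solutions and convergence to a circle}\label{S4}

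\begin{thm}\label{global}
For each $d>0$ there is $L_*=L_*(d,D,\|U\|)>0$ with the following property. Let $\Gamma_0\subset D$ be a $C^1$ Jordan curve of length $L_0\leq L_*$, with $\dist(\Gamma_0,\partial D)\geq2d$ and $\Phi(\Gamma_0)<3\pi/10$. Then:
\begin{itemize}
\item[i.] The solution remains regular, with $\Phi<3\pi/10$, as long as $\dist(\Gamma(t),\partial D)\geq d$.
\item[ii.] If $U=0$, this is the case for all $t>0$. Moreover $\Phi(\Gamma(t))\leq\Phi(\Gamma_0)e^{-ct/L_0}$, the curve converges exponentially to a circle in every $C^k$, and $h\geq\frac12\inf h_0$ for all time.
\end{itemize}
\end{thm}

\begin{nota}
For $D=\R^2$ and $u=v$ the proofs apply with $w=0$, the constants of Section \ref{S3} now depending on a bound for $L_0$. Then (ii) holds for curves of any length. The ellipse $e^{i\sigma}+me^{-i\sigma}$ has $\Phi\leq4\arcsin m$, so all axis ratios up to $1.6$ are admitted.
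\end{nota}

In the next three lemmas $\Gamma$ is smooth, positively oriented, encloses $\Omega$, and has $\Phi\leq3\pi/10=54^\circ$. We write $\gamma_{xz}\in[-\Phi,\Phi]$ for $\gamma(x,z)$. As in \cite{TW}, for distinct $x,y,z\in\Gamma$ let $I$ be the arc between $x$ and $y$ which does not contain $z$, and let $A_z$ be the argument of
\begin{equation}\label{Az}
\int_I\frac{e^{i\gamma_{z\zeta}}}{|\zeta-z|^2}|d\zeta|=\tau(z)\int_I\frac{d\zeta}{(\zeta-z)^2}=\pm\frac{\tau(z)(y-x)}{(z-x)(z-y)}.
\end{equation}
The sign is $+$ when $x,y,z$ are in cyclic order. Define $A_x,A_y$ in the same way. The left side of \eqref{Az} bounds these angles, and multiplying two of the right sides identifies their sums:
\begin{equation}\label{A}
|A_x|,|A_y|,|A_z|\leq\Phi,\qquad\gamma_{xy}=A_x+A_y,\quad\gamma_{xz}=A_x+A_z,\quad\gamma_{yz}=A_y+A_z .
\end{equation}

\begin{lem}\label{geom}
The arc-chord constant of $\Gamma$ is at most $28$, and $|\Omega|\geq cL^2$. With $b=L^{-1}\int_\Gamma z\,ds$ and $R=2|\Omega|/L$,
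\begin{equation}\label{near}
|x-b+iR\tau(x)|\leq\Phi L\quad(x\in\Gamma),\qquad|v(p)|\leq C\Phi\int_\Gamma\frac{ds}{|z-p|}\quad(p\notin\Gamma).
\end{equation}
\end{lem}

\begin{proof}
Given $x,y$, by connectedness there is $z\in\Gamma$ at distance at least $\frac14\operatorname{diam}\Gamma$ from both. Then \eqref{Az} gives $|I|\cos\Phi\leq16|x-y|$, which is the first claim. Integrating the identity $e^{i\gamma}(z-x)=\tau(x)\tau(z)(\bar z-\bar x)$ and using $\oint\bar z\,dz=2i|\Omega|$, we find
\[
\int_\Gamma e^{i\gamma}(z-x)\,ds_z=2i|\Omega|\tau(x),\qquad\int_\Gamma\int_\Gamma e^{i\gamma}|z-x|^2ds_z\,ds_x=8|\Omega|^2 .
\]
These give the first bound in \eqref{near} and $|\Omega|\geq cL^2$. Finally, each component of $v(p)$ equals $-\int\tau\cdot\partial_sF\,ds$, where $F$ is a column of $G(p-\cdot)$. We substitute $\tau=i(z-b)/R+O(\Phi)$. The main term is $R^{-1}\int n\cdot F\,ds$, which vanishes because $F$ is divergence free.
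\end{proof}

\begin{lem}\label{angle}
If $\Gamma$ moves with velocity $v$ and $\gamma_{xy}=\pm\Phi$, then $\pm\frac d{dt}\gamma_{xy}\leq-c\Phi/L$.
\end{lem}

\begin{proof}
We have $\frac d{dt}\gamma_{xy}=\omega(x)+\omega(y)-2\Im\frac{v(y)-v(x)}{y-x}$. Put $p=1/(z-x)$ and $q=1/(z-y)$. By \eqref{vel} and \eqref{rates}, the terms of the integrand other than $-|p|^2\sin2\gamma_{xz}-|q|^2\sin2\gamma_{yz}$ add up to
\[
\Im\Big[\tau(z)^2\Big(p^2+q^2-pq+\frac{q^2\bar p-p^2\bar q}{\bar q-\bar p}\Big)\Big]=(|p|^2+|q|^2)\Im\Big[\tau(z)^2\frac{q-p}{\bar q-\bar p}\Big]=(|p|^2+|q|^2)\sin2A_z .
\]
This is the formula of \cite{TW}. Adding a multiple of the last identity in \eqref{rates}, we obtain
\[
\frac d{dt}\gamma_{xy}=-\pv\int_\Gamma\Big(\frac{Q(A_x,\gamma_{xz})}{|z-x|^2}+\frac{Q(A_y,\gamma_{yz})}{|z-y|^2}\Big)ds,\qquad Q(A,\gamma)=2\sin A\cos(2\gamma-A)-\tfrac18\sin\gamma .
\]
Since $Q$ is odd, we may assume $\gamma_{xy}=\Phi$. By \eqref{A}, both pairs $(A,\gamma)$ then satisfy
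\[
0\leq A\leq\Phi,\qquad A-\Phi\leq\gamma\leq\min\{2A,\Phi\}.
\]
We claim that $Q\geq cA$. If $|2\gamma-A|\leq81^\circ$, which is always so when $\gamma\geq0$, we use $\sin\gamma\leq2\sin A$ and $\cos81^\circ>\frac18$. Otherwise $\gamma<0$, $2|\gamma|+A>81^\circ$ and $|\gamma|+A\leq54^\circ$. Then $|\gamma|>27^\circ$ and $2|\gamma|+A\leq108^\circ-A$, so
\[
Q\geq\tfrac18\sin27^\circ-2\sin A\sin(18^\circ-A)\geq\tfrac18\sin27^\circ-(1-\cos18^\circ)>0.007 .
\]
This proves the claim. As $A_x+A_y=\Phi$, the lemma follows.
\end{proof}

The kernel in \eqref{curv} changes sign when $\Phi>\pi/4$. The next proof shows that its negative part cannot dominate.

\begin{lem}\label{curvature}
There is a universal $C_1$ such that, if $K=\max|\kappa|\geq C_1/L$ and $\kappa(x)=\pm K$, then $\pm(\partial_x\omega-\kappa\lambda)(x)\leq-cK^2$.
\end{lem}

\begin{proof}
We first show that $|k|\leq K$. By \eqref{rules}, $\partial_sk=2\rho^{-2}\sin\gamma$ and $\partial_xk=2\rho^{-1}(k-\kappa)\cos\phi$. If $|k|$ had a maximum larger than $K$ at $(x',z')$, then $\gamma=0$ and $\cos\phi=0$ there. So $\tau(z')=-\tau(x')$ and $|z'-x'|<2L/C_1$. Take $y\in\Gamma$ with $|y-x'|\geq L/56$. Then $\gamma_{x'y}-\gamma_{z'y}=\pi+O(1/C_1)$ modulo $2\pi$, which is impossible for large $C_1$.

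We treat $\kappa(x)=K$; the other case is symmetric. The inverted curve $\zeta=-\tau(x)/(z-x)$ satisfies $d\zeta=e^{i\gamma}\rho^{-2}ds$ and $\Im\zeta=k/2$. It is thus a graph over $\xi=\Re\zeta\in\R$ with inclination $\gamma=\gamma_{xz}$. Let $Y(\xi)=(K-k)/2\geq0$. This function is $O(s^2)$ at $s=0$, so $S=\int Y\,d\xi$ is finite, and \eqref{curv} reads
\[
\partial_x\omega-\kappa\lambda=-6\int_\R Y\,\frac{\cos2\gamma}{\cos\gamma}\,d\xi .
\]

The chord from $\zeta(y)$ to $\zeta(z)$ has inclination $A_x$. Let $E_\pm=\{\xi:\pm\gamma>36^\circ\}$. If the chord is horizontal, then $\gamma_{xy}+\gamma_{xz}=\gamma_{yz}\leq54^\circ$ by \eqref{A}. So $Y$ is injective on $E_+$, and $\int_{E_+}Y|Y'|\,d\xi\leq\frac12Y_+^2$, where $Y_+=\sup_{E_+}Y$. Also $A_x=\gamma_{xz}-A_z$, so every chord from a point over $E_+$ has inclination in $[-18^\circ,54^\circ]$. The region under the graph of $Y$ therefore contains a triangle with apex over any such point and base angles $18^\circ$ and $54^\circ$. Hence
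\[
S\geq\tfrac12(\cot18^\circ+\cot54^\circ)Y_+^2\geq1.9\,Y_+^2 .
\]
The same argument applies to $E_-$, and we get $\int_{E_+\cup E_-}Y|\tan\gamma|\,d\xi\leq S/1.9$.

For $|\gamma|\leq54^\circ$ we have
\[
\frac{\cos2\gamma}{\cos\gamma}\geq0.38-0.7\,|\tan\gamma|\,1_{\{|\gamma|>36^\circ\}} .
\]
Indeed, $\cos2\gamma/\cos\gamma$ decreases on $[0,36^\circ]$ and $\cos2\gamma+0.7\sin\gamma-0.38\cos\gamma$ decreases on $[36^\circ,54^\circ]$, so it is enough to check the right endpoints. It follows that $\partial_x\omega-\kappa\lambda\leq-6(0.38-0.7/1.9)S\leq-0.06\,S$. Finally $|k|\leq C/L$ at the point farthest from $x$, so $\max Y\geq K/4$. Since $|Y'|\leq\tan54^\circ$, this gives $S\geq cK^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
(i) The quantities $\Phi$ and $L$ are continuous under $C^1$ convergence. Consider the largest time interval on which the solution is regular, $\Phi<3\pi/10$ and $\dist(\Gamma,\partial D)\geq d$. The area is conserved, so $cL_0\leq L\leq CL_0$ by Lemma \ref{geom} and the isoperimetric inequality. We take $L_*$ so small that $L\leq d/4$, and write $C_d$ for constants depending on $d$ and $D$. By \eqref{near}, $|v|\leq C_d\Phi L_0$ within distance $d/2$ of $\partial D$. Since $v$ is biharmonic there, the same bound holds for $\nabla v$ on $\partial D$. Hence on the convex hull of $\Gamma$
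\begin{equation}\label{w}
|w|+|\nabla w|+|\nabla^2w|\leq B:=C_d(\|U\|+\Phi L_0).
\end{equation}
The field $w$ contributes at most $4B$ to $\frac d{dt}\gamma_{xy}$. By Lemma \ref{angle},
\begin{equation}\label{dPhi}
\frac{d\Phi}{dt}\leq-\frac{c\,\Phi}{L_0}+4B\qquad\text{for a.e. }t .
\end{equation}
For small $L_*$ the right side is negative when $\Phi\geq\pi/4$, so $\Phi\leq\max\{\pi/4,\Phi(\Gamma_0)\}$.

Along a particle, $\frac d{dt}\kappa=\partial_x\omega-\kappa\lambda+O(B(1+K))$. By Lemma \ref{curvature}, $\frac d{dt}K\leq-cK^2+CB(1+K)$ for almost every $t$ at which $K\geq C_1/L$. So $K$ is bounded away from $t=0$, uniformly in time. The arc-chord constant is also bounded, and Proposition \ref{smooth} continues the solution. This proves (i).

(ii) If $U=0$ and $L_*$ is small, \eqref{dPhi} gives the exponential decay of $\Phi$. The centroid of $\Omega$ has velocity $|\Omega|^{-1}\int_\Omega u$, which is $O(\Phi)$ by \eqref{near} and \eqref{w}. It therefore converges exponentially to a point $x_\infty$ and travels at most $CL_0<d/4$. So the curve stays at distance greater than $d$ from $\partial D$, and the solution is global.

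By \eqref{near}, $\Gamma(t)$ lies in the annulus $\big||x-b|-R\big|\leq\Phi L$. For large $t$ it encloses the inner disc, because $|\Omega|\geq cL^2$. Thus $b\to x_\infty$ and $R\to(|\Omega|/\pi)^{1/2}$ exponentially, and \eqref{near} gives exponential convergence in $C^1$ to the corresponding circle. Proposition \ref{smooth}, applied to what is now an autonomous equation, bounds the curves in every $C^k$ for $t\geq1$. Interpolation gives convergence in these norms.

Finally, $\lambda\leq0$ by \eqref{rates}. Hence $\partial_t\log|\partial_\sigma X|\leq B$, and $\int_0^\infty B\,dt\leq C_dL_0^2\leq\log2$. So $|\partial_\sigma X|\leq2$, and \eqref{mass} gives $h\geq\frac12\inf h_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{BM} D. B\"ohme and B.-V. Matioc, \emph{Well-posedness and stability for the two-phase periodic quasistationary Stokes flow}, arXiv:2406.07181.
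\bibitem{Cam} S. Cameron, \emph{Global well-posedness for the 2D Muskat problem with slope less than 1}, arXiv:1704.08401.
\bibitem{CS} S. Cameron and R. M. Strain, \emph{Critical local well-posedness for the fully nonlinear Peskin problem}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.
\bibitem{CN} K. Chen and Q.-H. Nguyen, \emph{The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}, SIAM J. Math. Anal. 55 (2023).
\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982), 361--387.
\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.
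\bibitem{DG} G. Da Prato and P. Grisvard, \emph{Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl. 120 (1979), 329--396.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GH} E. Garc\'ia-Ju\'arez and S. V. Haziot, \emph{Critical well-posedness for the 2D Peskin problem with general tension}, arXiv:2311.10157.
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.
\bibitem{MP} B.-V. Matioc and G. Prokert, \emph{Two-phase Stokes flow by capillarity in full 2D space: an approach via hydrodynamic potentials}, arXiv:2003.14010.
\bibitem{Mu} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited II. The Cauchy integral and its generalizations}, Rev. Mat. Iberoam. 30 (2014), 1089--1122.
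\bibitem{PV} T. Pernas-Casta\~no and J. J. L. Vel\'azquez, \emph{On the dynamics of thin layers of viscous flows inside another viscous fluid}, arXiv:2010.15180.
\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{TW} J. Tong and D. Wei, \emph{Geometric properties of the 2-D Peskin problem}, arXiv:2304.09556.
\end{thebibliography}

\end{document}
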